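\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Low-Degree Reconstruction Threshold of Group Testing for Sublinear Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
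\maketitle

\begin{abstract}
This paper studies the reconstruction of $k=N^{\gamma+o(1)}$ defective items among $N$ items from non-adaptive pooled tests. For the standard random designs, exhaustive search needs $k\log(N/k)/\log 2$ noiseless tests, while known efficient algorithms need $k\log(N/k)/\log^{2}2$. Whether this gap is inherent has been open even for low-degree polynomials: Existing lower bounds concern detection and match the algorithms only as $\gamma\to0$. This paper determines the low-degree reconstruction threshold for every $\gamma\in(0,1)$. Below $k\log(N/k)/\log^{2}2$ tests, no estimator of degree $N^{\beta}$ is asymptotically better than the zero estimator, where $\beta>0$ is explicit. The result covers the Bernoulli and constant-column designs and extends, with an explicit constant, to every memoryless test channel with finitely many outputs. The threshold agrees with a group-testing analogue of the state evolution for sublinear sparsity. The converse combines a factorial-cumulant bound for low-degree estimation with a zero-freeness argument for random permutations. For designs with several column weights, no low-degree estimator is shown to improve on the error at which state evolution halts.
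\end{abstract}

\section{Introduction}
\subsection{Group Testing}
\IEEEPARstart{G}{roup} testing~\cite{Dorfman43,Aldridge19} identifies a few defective items by testing pools of items. Let $\bs{x}\in\{0,1\}^{N}$ indicate the $k$ defective items. The outcomes of $M$ tests form a generalized linear measurement,
\begin{equation} \label{measurement}
\bs{y}=g(\bs{z},\bs{w}),\quad \bs{z}=\bs{A}\bs{x}.
\end{equation}
In (\ref{measurement}), the design $\bs{A}\in\{0,1\}^{M\times N}$ records which items join which tests, $\bs{w}$ is noise, and $g$ acts element-wise. Noiseless group testing corresponds to $g(z,w)=1(z\geq1)$. Other choices of $g$ describe flipped outcomes, dilution, and threshold tests.

The sublinear sparsity limit is considered throughout:
\begin{equation} \label{limit}
\frac{\log k}{\log N}\to\gamma\in(0,1),\quad \frac{M}{kL}\to\delta>0,\quad L=\log\frac{N}{k}.
\end{equation}
Two random designs are standard. The Bernoulli design has independent entries with mean $\{\nu+o(1)\}/k$. In the constant-column design, each item independently joins a uniformly chosen set of $\{\nu+o(1)\}M/k$ tests. The constant $\nu>0$ is the load, i.e.\ the mean number of defective items in a test.

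For noiseless tests and $\nu=\log2$, both designs have the information-theoretic threshold $\delta=1/\log2$~\cite{Scarlett16,Truong20,Coja20,Coja22}. Above it, exhaustive search finds all but $o(k)$ of the defective items. Below it, no method finds a constant fraction.

\subsection{Reconstruction Algorithms}
The best known efficient algorithms for these designs require $\delta>1/\log^{2}2$. For the constant-column design, it suffices to discard the items that appear in a negative test. A second step gives exact reconstruction at the same threshold for $\gamma\leq1/2$~\cite{Johnson19,Coja20}. For the Bernoulli design, the threshold is attained by separate decoding~\cite{Malyutov80,Scarlett18}, which decides on each item from its own column and $\bs{y}$.

Spatially coupled designs allow efficient decoding at the information-theoretic limit, without noise~\cite{Coja21} and with noise~\cite{Coja24}. See \cite{Coja26} for efficient algorithms with threshold tests. These results change the design, so they do not decide whether the gap for the two standard designs can be closed.

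\subsection{Computational Lower Bounds}
Iliopoulos and Zadik~\cite{Iliopoulos21} asked whether the gap is real and predicted that it is not for the Bernoulli design. Lovig and Zadik~\cite{Lovig24} later proved that a class of Markov chains fails in part of the gap for small $\gamma$.

A broader class of algorithms is modeled by low-degree polynomials~\cite{Hopkins18,Wein25}. The work closest to this paper is by Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein, and Zadik~\cite{Coja22}. They determined the low-degree threshold for \emph{detecting} the defective set in the noiseless case. For the constant-column design it equals
\begin{equation} \label{detection}
\delta_{\mathrm{det}}=\frac{1}{\log^{2}2}\max\left\{0,\;1-\frac{\gamma}{2(1-\gamma)}\right\}.
\end{equation}
This is smaller than $1/\log^{2}2$ for every $\gamma>0$ and falls below the information-theoretic threshold at $\gamma\approx0.38$. The detection threshold of the Bernoulli design vanishes for $\gamma\geq1/2$. Since these thresholds are tight for the detection problem in \cite{Coja22}, that problem cannot locate the reconstruction threshold for any fixed $\gamma>0$.

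Direct lower bounds for low-degree estimation were introduced by Schramm and Wein~\cite{Schramm22} and sharpened by Sohn and Wein~\cite{Sohn25}. For rank-one matrix estimation, approximate message-passing (AMP) is known to be optimal among polynomials of constant degree~\cite{Montanari25} and, in recent work, of growing degree~\cite{Li26,Fu26}. These analyses use signals with independent coordinates. In noiseless group testing, the defective columns are instead tied together by a hard constraint: They must cover every positive test.

\subsection{Message-Passing for Sublinear Sparsity}
The model for the state evolution in this paper is Takeuchi's analysis of generalized orthogonal AMP (GOAMP)~\cite{Takeuchi25}, which builds on \cite{Takeuchi24}. It treats (\ref{measurement}) for orthogonally invariant real matrices. The nonlinearity $g$ is confined to an outer module, while an inner module sees each coordinate through a virtual Gaussian measurement with variance $v/M$. For non-zero entries distributed as $U/\sqrt{k}$, the unnormalized error of the Bayesian inner module tends to
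\begin{equation} \label{Takeuchi}
\E\left[U^{2}1\left(U^{2}<2v/\delta\right)\right].
\end{equation}

Formula (\ref{Takeuchi}) can be read as a dichotomy. A coordinate is found when the divergence of its virtual measurement exceeds $L$, and it is lost entirely when the divergence is below $L$. A similar dichotomy appears in the converse of this paper. The coordinates that message-passing finds can be given to the estimator for free. Each of the others then hides among polynomially many coordinates with the same message, and this polynomial margin absorbs the losses in a cumulant expansion.

\subsection{Contributions}
This paper makes three contributions. The first is a message-passing algorithm for group testing and its state evolution (Theorem~\ref{theorem_SE}). Designs may have several column weights, which play the role of $U^{2}$ in (\ref{Takeuchi}). With a single weight, the algorithm is a form of separate decoding, and no novelty is claimed for that case.

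The second and main contribution is a converse (Theorem~\ref{theorem_converse}): No estimator of degree $N^{\beta}$ improves on the error predicted by state evolution. This gives the exact low-degree reconstruction threshold of both standard designs for all $\gamma\in(0,1)$ and all finite-output test channels (Corollary~\ref{corollary_regular}). In the noiseless case, the threshold optimized over the load is $1/\log^{2}2$ (Corollary~\ref{corollary_noiseless}). Thus, the question of \cite{Iliopoulos21,Coja22} is settled within the low-degree model.

The third contribution shows that the gap comes from using a single column weight. With suitable weights, a design with independent columns reaches the mutual-information bound in polynomial time (Corollary~\ref{corollary_layered}). This is an analogue of power allocation in sparse superposition codes~\cite{Joseph14}.

The converse is unconditional, but it concerns a class of estimators. It does not prove hardness for all polynomial-time algorithms, and low-degree predictions are known to fail for some other problems~\cite{Jia26}.

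\subsection{Organization}
Section~\ref{sec2} defines the algorithm. Section~\ref{sec3} states the results, and Section~\ref{sec4} evaluates them in examples. Section~\ref{sec5} lists remaining questions. The theorems are proved in the appendices.

\subsection{Notation}
Logarithms are natural, $[M]=\{1,\ldots,M\}$, and $(n)_{d}=n(n-1)\cdots(n-d+1)$. The indicator function is $1(\cdot)$, and $\KL(p\|q)$ is the Kullback--Leibler divergence. Column~$n$ of $\bs{A}$ is identified with the set $A_{n}\subset[M]$ of tests containing item~$n$, and $|A_{n}|$ is called its weight. For an index set $\cV$, we write $A_{\cV}=(A_{n})_{n\in\cV}$. We set $B=\lceil L^{2}\rceil$, so that $B=N^{o(1)}$. An event holds with high probability (w.h.p.) if its probability tends to $1$ in the limit (\ref{limit}).

\section{Message-Passing for Group Testing} \label{sec2}
\subsection{Overview}
The algorithm alternates between two modules. The outer module labels each test by its outcome and by the number of its members already declared defective. The inner module decides on an item from the labels of its tests. Table~\ref{table1} shows the correspondence with GOAMP. The theorems of \cite{Takeuchi25} do not apply to sparse binary matrices, so their counterparts are proved here directly.

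\begin{table}[t]
\caption{GOAMP versus message-passing for group testing}
\label{table1}
\centering
\begin{tabular}{|c|c|c|}
\hline
& GOAMP~\cite{Takeuchi25} & This paper \\
\hline\hline
Invariance of $\bs{A}$ & Rotations & Test permutations \\
\hline
Strength of a coordinate & $U^{2}$ & $u_{\ell}$ \\
\hline
Virtual measurement & Gaussian & Labels of $u_{\ell}L$ tests \\
\hline
Divergence over $L$ & $\delta U^{2}/(2v)$ & $u_{\ell}I(s)$ \\
\hline
Left after conditioning & Haar matrix & Uniform permutation \\
\hline
\end{tabular}
\end{table}

The items are divided deterministically into a fixed number $J$ of layers. Layer~$\ell$ contains $\{\rho_{\ell}+o(1)\}N$ items, each of weight about $u_{\ell}L$, for constants $\rho_{\ell}>0$ and $u_{1}\geq\cdots\geq u_{J}>0$. Define
\begin{equation} \label{load}
\nu_{t}=\frac{1}{\delta}\sum_{\ell\leq t}\rho_{\ell}u_{\ell},\quad \nu=\nu_{J},\quad v_{t}=\sum_{\ell>t}\rho_{\ell}.
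\end{equation}
Thus, $\nu_{t}$ is the load due to the first $t$ layers. The standard designs have $J=1$ and $u_{1}=\delta\nu$.

\subsection{Virtual Measurement}
Let $W(y|z)$ denote the probability of outcome $y\in\mathcal{Y}$ for a test containing $z$ defective items. Counts are truncated at a constant $\bar{z}$ specified in Assumption~\ref{assumption_W}, so the set of labels is $\cC=\mathcal{Y}\times\{0,\ldots,\bar{z}\}$.

For $s\in[0,\nu)$, let $Z_{s}$ and $Z_{s}'$ be independent Poisson variables with means $s$ and $\nu-s$. They represent the known and unknown defective members of a test. With $\bar{Z}_{s}=\min\{Z_{s},\bar{z}\}$, define two distributions on $\cC$:
\begin{align}
q_{s}(y,z)&=\E\left[1(\bar{Z}_{s}=z)W(y|Z_{s}+Z_{s}')\right], \label{q}\\
p_{s}(y,z)&=\E\left[1(\bar{Z}_{s}=z)W(y|Z_{s}+Z_{s}'+1)\right]. \label{p}
\end{align}
They describe the labels seen by a non-defective item and by an unknown defective item, respectively. Since $Z_{s}'$ has full support, $p_{s}(c)>0$ implies $q_{s}(c)>0$. Hence
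\begin{equation} \label{information}
I(s)=\KL(p_{s}\|q_{s})
\end{equation}
is finite.

\begin{definition}[Typicality] \label{definition_typical}
Fix $\epsilon>0$. Under a labeling $\bs{c}\in\cC^{M}$, the count vector $\bs{\tau}$ of a set $a\subset[M]$ has entries $\tau_{c}=|\{m\in a: c_{m}=c\}|$. It is $(\ell,s)$-typical if $|\tau_{c}-u_{\ell}Lp_{s}(c)|\leq\epsilon L$ for all $c\in\cC$ and if $\tau_{c}=0$ whenever $p_{s}(c)=0$.
\end{definition}

\subsection{Modules}
The initial estimate is $\hat{\bs{x}}^{0}=\bs{0}$. In iteration $t\in\{0,\ldots,J-1\}$, the outer module computes the labels
\begin{equation} \label{outer}
\hat{c}_{m}^{t}=\left(y_{m},\min\{[\bs{A}\hat{\bs{x}}^{t}]_{m},\bar{z}\}\right).
\end{equation}
The inner module collects the items in layer~$t+1$ whose count vectors under $\hat{\bs{c}}^{t}$ are $(t+1,\nu_{t})$-typical. If there are at most $2k$ of them, their entries in $\hat{\bs{x}}^{t}$ are set to $1$ to form $\hat{\bs{x}}^{t+1}$. Otherwise, $\hat{\bs{x}}^{t+1}=\hat{\bs{x}}^{t}$.

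A column enters the feedback in (\ref{outer}) only after the decision on its item. For this reason, no Onsager correction is needed. The running time is linear in $N$ plus the number of ones in $\bs{A}$.

\section{Main Results} \label{sec3}
\subsection{State Evolution}
The variables $\bs{x}$, $\bs{A}$, and $\bs{w}$ are independent and satisfy the following assumptions.

\begin{assumption} \label{assumption_x}
The set of defective items is uniformly distributed over the $k$-element subsets of $[N]$.
\end{assumption}

\begin{assumption} \label{assumption_A}
The columns are independent, and identically distributed within each layer. Given its weight, a column is a uniformly random subset of $[M]$. For an item~$n$ in layer~$\ell$ and large $N$, we have $\Pb(|A_{n}|>B)\leq N^{-3}$. Moreover, for every $\epsilon>0$ there is $\zeta>0$ such that $\Pb(||A_{n}|-u_{\ell}L|>\epsilon L)\leq N^{-\zeta}$ for large $N$.
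\end{assumption}

The constant-column design satisfies Assumption~\ref{assumption_A}, and so does its variant in which tests are drawn with replacement~\cite{Johnson19}. The Bernoulli design satisfies it by the Chernoff bound.

\begin{assumption} \label{assumption_W}
The entries of $\bs{w}$ are independent and identically distributed. The output set $\mathcal{Y}$ is finite, and $W$ does not depend on $N$. If $J\geq2$, there is an integer $\bar{z}$ such that $W(\cdot|z)=W(\cdot|\bar{z})$ for all $z\geq\bar{z}$.
\end{assumption}

The last property is called saturation. It holds with $\bar{z}=1$ for noiseless tests and for randomly flipped outcomes. For $J=1$, only $s=0$ is used in (\ref{q}) and (\ref{p}). The value of $\bar{z}$ is then irrelevant, and $W$ is arbitrary.

State evolution starts from $(\nu_{0},v_{0})=(0,1)$. It moves from $(\nu_{t},v_{t})$ to $(\nu_{t+1},v_{t+1})$ if $u_{t+1}I(\nu_{t})>1$, and it halts otherwise. The halting time is
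\begin{equation} \label{halting}
T=\min\{t<J: u_{t+1}I(\nu_{t})\leq1\},
\end{equation}
with $T=J$ if there is no such $t$.

\begin{theorem} \label{theorem_SE}
Under Assumptions~\ref{assumption_x}--\ref{assumption_W}, let $\epsilon>0$ in Definition~\ref{definition_typical} be a sufficiently small constant. Then, for all $t\leq T$, $k^{-1}\|\hat{\bs{x}}^{t}-\bs{x}\|_{2}^{2}$ converges to $v_{t}$ in probability and in mean.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{appen_SE}.
\end{IEEEproof}

\subsection{Low-Degree Estimators}
The profile of item~$n$ lists the number of its tests with each outcome $y\in\mathcal{Y}$. Let $\bs{r}$ denote the collection of all $N$ profiles.

\begin{definition}[Column Degree] \label{definition_degree}
An estimator $\bs{f}\in\mathbb{R}^{N}$ has column degree at most $D$ if
\begin{equation} \label{degree}
f_{n}=\sum_{\cV\subset[N]:\,|\cV|\leq D}f_{n,\cV}(A_{\cV};\bs{y},\bs{r})
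\end{equation}
for arbitrary real functions $f_{n,\cV}$. The infimum of $k^{-1}\E[\|\bs{f}-\bs{x}\|_{2}^{2}]$ over these estimators is denoted by $\MMSE_{D}$.
\end{definition}

This is coordinate degree~\cite{Hopkins18,Kunisky24}, with columns as coordinates and with free access to $(\bs{y},\bs{r})$. The class contains every polynomial of degree $D$ in $\bs{A}$ whose coefficients depend on $\bs{y}$. It also contains the polynomials considered in \cite{Coja22}, which are applied after negative tests and their members have been deleted. The zero estimator shows that $\MMSE_{D}\leq1$.

\begin{theorem} \label{theorem_converse}
Under Assumptions~\ref{assumption_x}--\ref{assumption_W}, let $T<J$ and $u_{T+1}I(\nu_{T})<1$. Let $D=\lfloor N^{\beta}\rfloor$ for a constant $\beta$ satisfying
\begin{equation} \label{beta}
0<\beta<\min\left\{\gamma,\;(1-\gamma)\left[1-u_{T+1}I(\nu_{T})\right]\right\}.
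\end{equation}
Then,
\begin{equation}
\liminf_{N\to\infty}\MMSE_{D}\geq v_{T}.
\end{equation}
The bound remains valid if every $f_{n,\cV}$ may also depend on all columns and signal entries in the first $T$ layers.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{appen_converse}.
\end{IEEEproof}

The enlarged class in the last sentence contains $\hat{\bs{x}}^{T}$. By Theorem~\ref{theorem_SE}, the optimal error in that class converges to exactly $v_{T}$.

\subsection{Standard Designs}
For $J=1$, we have $u_{1}I(0)=\delta\nu\KL(p_{0}\|q_{0})$. Furthermore, $\hat{\bs{x}}^{1}$ is a function of $\bs{r}$ and thus has column degree zero. The two theorems give the following result.

\begin{corollary} \label{corollary_regular}
Consider the Bernoulli or constant-column design with load $\nu$, or any other design with $J=1$, under Assumptions~\ref{assumption_x}--\ref{assumption_W}. Define
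\begin{equation} \label{threshold}
\delta_{*}=\frac{1}{\nu\,\KL(p_{0}\|q_{0})}\in(0,\infty].
\end{equation}
If $\delta>\delta_{*}$, then $\MMSE_{0}\to0$. If $\delta<\delta_{*}$, then $\MMSE_{D}\to1$ for $D\leq N^{\beta}$ and any constant $\beta<\min\{\gamma,(1-\gamma)(1-\delta/\delta_{*})\}$.
\end{corollary}

For noiseless tests, $1/\delta_{*}=\log q\log(1-q)$ with $q=e^{-\nu}$. This expression is symmetric about $q=1/2$. Its derivative has the sign of $(1-q)\log(1-q)-q\log q$, which is strictly concave on $[0,1/2]$ and vanishes at both ends. The maximum is therefore $\log^{2}2$, attained at $\nu=\log2$.

\begin{corollary} \label{corollary_noiseless}
Consider noiseless group testing with the Bernoulli or constant-column design and any $\gamma\in(0,1)$. If $\delta<1/\log^{2}2$, then $\MMSE_{D}\to1$ for every load $\nu>0$, whenever $D\leq N^{\beta}$ with
\begin{equation}
\beta<\min\{\gamma,\;(1-\gamma)(1-\delta\log^{2}2)\}.
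\end{equation}
If $\delta>1/\log^{2}2$, then $\MMSE_{0}\to0$ for $\nu=\log2$.
\end{corollary}

For $\nu=\log2$, reconstruction is thus possible but low-degree hard on the whole interval $1/\log2<\delta<1/\log^{2}2$. Comparison with (\ref{detection}) also shows that the low-degree thresholds for detection and reconstruction differ for every $\gamma\in(0,1)$.

\begin{remark}
For the two standard designs, the threshold is the same for ordinary polynomials in $\bs{A}$ with coefficients depending on $\bs{y}$. The converse applies because this class is smaller. For achievability, replace the cap $2k$ in the inner module by the rule that $\bs{0}$ is returned unless the outcome frequencies are within $\epsilon$ of $q_{0}$. Lemmas~\ref{lemma_typical} and \ref{lemma_type} then give mean error $o(k)$. Given $\bs{y}$, each decision is a Boolean function of one column. Its multilinear coefficients of degree $d$ are at most $2^{d}$ in modulus. Truncation at degree $B$ is therefore exact for $|A_{n}|\leq B$ and is bounded by $3^{|A_{n}|}$ otherwise. The added error vanishes, since $\E[9^{|A_{n}|}1(|A_{n}|>B)]\leq e^{-B}N^{{\cal O}(1)}$.
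\end{remark}

\subsection{Layered Designs}
The area under $I(s)$ is the mutual information of one test. Let $C(\nu)$ denote the mutual information between a Poisson input $Z$ with mean $\nu$ and the output $Y\sim W(\cdot|Z)$.

\begin{proposition} \label{proposition_area}
For a saturating channel, $I$ is non-decreasing on $[0,\nu)$, and $\int_{0}^{\nu}I(s)ds=C(\nu)$.
\end{proposition}

\begin{corollary} \label{corollary_layered}
Fix a saturating channel and a load $\nu$ with $I(0)>0$. For every $\delta>1/C(\nu)$, there is a layered design with load $\nu$ for which $k^{-1}\E[\|\hat{\bs{x}}^{J}-\bs{x}\|_{2}^{2}]\to0$.
\end{corollary}
\begin{IEEEproof}
Both statements are proved in Appendix~\ref{appen_area}.
\end{IEEEproof}

With one column weight, low-degree estimators obtain only the rectangle $\nu I(0)$ out of the area $C(\nu)$. For noiseless tests and flipped outcomes, the rate in Corollary~\ref{corollary_layered} was already attained by spatial coupling~\cite{Coja21,Coja24}.

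\section{Numerical Examples} \label{sec4}
The values in this section are evaluations of the preceding formulas, not simulation results.

\subsection{Noiseless Tests}
Table~\ref{table2} compares the thresholds for the constant-column design with $\nu=\log2$. For $\gamma=0.5$ and $0.7$, the detection bound gives no evidence of a gap, while Corollary~\ref{corollary_noiseless} covers the entire gap.

\begin{table}[t]
\caption{Thresholds in $\delta$ for the noiseless constant-column design}
\label{table2}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\gamma$ & 0.1 & 0.3 & 0.5 & 0.7 \\
\hline\hline
Information-theoretic & 1.443 & 1.443 & 1.443 & 1.443 \\
\hline
Low-degree detection~\cite{Coja22} & 1.966 & 1.635 & 1.041 & 0 \\
\hline
Low-degree reconstruction & 2.081 & 2.081 & 2.081 & 2.081 \\
\hline
\end{tabular}
\end{table}

For this channel, $I(s)=-e^{-s}\log(1-e^{s-\nu})$. Two layers with equal loads lower the threshold to $2/[\nu\{I(0)+I(\nu/2)\}]\approx1.848$.

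\subsection{Noisy Tests}
Suppose that each outcome is flipped with probability $\varrho$. Let $\nu=\log2$, and let $H_{2}$ be the binary entropy in nats. Then, $1/\delta_{*}=\{\log2-H_{2}(\varrho)\}\log2$. For $\varrho=0.05$, we obtain $\delta_{*}\approx2.917$, compared with $1/C(\nu)\approx2.022$.

\section{Conclusion} \label{sec5}
The error predicted by state evolution for sublinear sparsity has been shown to be a lower bound for low-degree estimators in group testing. For the standard designs, the bound matches separate decoding at every sparsity exponent and for every finite-output channel. The critical case $\delta=\delta_{*}$ has not been treated. The exponent in (\ref{beta}) is not claimed to be optimal, and it remains open whether degree $k^{1-o(1)}$ is necessary for all $\delta<\delta_{*}$.

\appendices

\section{Proof of Theorem~\ref{theorem_SE}} \label{appen_SE}
\subsection{Technical Results}
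In Appendices~\ref{appen_SE} and \ref{appen_converse}, we condition on the event that all weights are at most $B$. This event has probability at least $1-N^{-2}$, and the conditioning preserves Assumption~\ref{assumption_A}. It does not affect Theorem~\ref{theorem_SE}, because $k^{-1}\|\hat{\bs{x}}^{t}-\bs{x}\|_{2}^{2}\leq2J+1$. It does not affect Theorem~\ref{theorem_converse}, because the square error is non-negative. After the conditioning, $\E[|A_{n}|]=\{u_{\ell}+o(1)\}L$ in layer~$\ell$.

Let $k_{\ell}$ be the number of defective items in layer~$\ell$. Let $z_{m}^{t}$ be the number of defective items from the first $t$ layers in test~$m$. The true labeling $\bs{c}^{t}$ is defined by $c_{m}^{t}=(y_{m},\min\{z_{m}^{t},\bar{z}\})$.

\begin{lemma} \label{lemma_typical}
Fix $t<J$ and $\epsilon>0$. There is $\zeta>0$ such that the following hold w.h.p.
\begin{enumerate}
\item $k_{\ell}=\{\rho_{\ell}+o(1)\}k$ for all $\ell$, and no test contains more than $B$ defective items.
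\item The frequency of each label $c$ in $\bs{c}^{t}$ is within $\epsilon$ of $q_{\nu_{t}}(c)$.
\item For each $\ell>t$, all but $kN^{-\zeta}$ defective items in layer~$\ell$ have $(\ell,\nu_{t})$-typical count vectors under $\bs{c}^{t}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Each $k_{\ell}$ is hypergeometric and lies within $k^{2/3}$ of its mean w.h.p. Condition on such an $\bs{x}$. The count $z_{m}$ is a sum of independent Bernoulli variables with bounded total mean. Hence $\Pb(z_{m}>B)\leq\{{\cal O}(1)/B\}^{B}$, and a union bound proves the first claim.

By the Poisson limit theorem, $(z_{m}^{t},z_{m}-z_{m}^{t})$ converges in total variation to $(Z_{\nu_{t}},Z_{\nu_{t}}')$. Thus, the mean frequency of $c$ tends to $q_{\nu_{t}}(c)$. Changing one defective column alters at most $2B$ labels, and changing one $w_{m}$ alters at most one. By the bounded-differences inequality~\cite{McDiarmid89}, a frequency deviates from its mean by a constant $\epsilon'$ with probability at most
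\begin{equation} \label{McDiarmid}
2\exp\left(-\frac{2\epsilon'^{2}M^{2}}{4kB^{2}+M}\right),
\end{equation}
which decays faster than any power of $N$. This proves the second claim.

Fix a defective item~$n$ in layer~$\ell>t$. Let $c_{m}^{+}$ be the label that test~$m$ would have, with the same $w_{m}$, if it contained item~$n$. The labeling $\bs{c}^{+}$ is independent of $A_{n}$ and agrees with $\bs{c}^{t}$ on $A_{n}$. Its mean frequencies tend to $p_{\nu_{t}}$, and they obey the bound (\ref{McDiarmid}). Almost surely, it contains no label with $p_{\nu_{t}}(c)=0$, because every possible pair of counts has positive Poisson probability.

Given $\bs{c}^{+}$ and $|A_{n}|$, the labels on $A_{n}$ are sampled without replacement. Assumption~\ref{assumption_A} and Hoeffding's inequality~\cite{Hoeffding63} show that item~$n$ is atypical with probability at most $N^{-2\zeta}$ for some $\zeta>0$. Markov's inequality gives the last claim.
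\end{IEEEproof}

\begin{lemma} \label{lemma_type}
There is a function $\chi(\epsilon)$, tending to zero as $\epsilon\to0$, such that the following holds for small $\epsilon$ and large $N$. Let $0\leq t<\ell\leq J$. Consider a labeling with frequencies within $2\epsilon$ of $q_{\nu_{t}}$ and an $(\ell,\nu_{t})$-typical vector $\bs{\tau}$. A uniformly random set of size $|\bs{\tau}|=\sum_{c}\tau_{c}$ has count vector $\bs{\tau}$ with a probability $P_{\bs{\tau}}$ satisfying
\begin{equation}
\left|L^{-1}\log P_{\bs{\tau}}+u_{\ell}I(\nu_{t})\right|\leq\chi(\epsilon).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $M_{c}$ be the number of tests with label $c$. Then, $P_{\bs{\tau}}=\prod_{c}\binom{M_{c}}{\tau_{c}}/\binom{M}{|\bs{\tau}|}$. Only labels with $p_{\nu_{t}}(c)>0$ contribute, and they have $M_{c}=\Theta(M)$. Since $|\bs{\tau}|=\Theta(L)$, $P_{\bs{\tau}}$ is $1+o(1)$ times the corresponding multinomial probability. Stirling's formula yields
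\begin{equation}
\log P_{\bs{\tau}}=-\sum_{c}\tau_{c}\log\frac{\tau_{c}/|\bs{\tau}|}{M_{c}/M}+{\cal O}(\log L).
\end{equation}
The lemma follows by continuity in $\tau_{c}/L$ and $M_{c}/M$.
\end{IEEEproof}

\subsection{Proof by Induction}
Choose $\epsilon$ so that $u_{t+1}I(\nu_{t})-\chi(\epsilon)>1$ for all $t<T$. Let $E_{t}$ be the number of errors of $\hat{\bs{x}}^{t}$ in the first $t$ layers. We prove that $E_{t}\leq kN^{-\zeta}$ w.h.p.\ for some $\zeta>0$ depending on $t$. Clearly, $E_{0}=0$.

Assume the claim for some $t<T$. By the weight bound, $\hat{\bs{c}}^{t}$ and $\bs{c}^{t}$ differ in at most $BE_{t}=o(M)$ tests. A defective item in layer~$t+1$ fails the typicality check only if it is atypical under $\bs{c}^{t}$ or belongs to one of these tests. Lemma~\ref{lemma_typical} bounds the number of such items by $kN^{-\zeta'}+B^{2}E_{t}$ for some $\zeta'>0$.

Given $\bs{x}$, the non-defective columns in layer~$t+1$ are independent of $\hat{\bs{c}}^{t}$. The frequencies of $\hat{\bs{c}}^{t}$ are w.h.p.\ within $2\epsilon$ of $q_{\nu_{t}}$. In that case, Lemma~\ref{lemma_type} bounds the conditional mean number of false alarms by
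\begin{equation}
N(B+1)^{|\cC|}e^{-\{u_{t+1}I(\nu_{t})-\chi(\epsilon)\}L}\leq kN^{-2\zeta''}
\end{equation}
for some $\zeta''>0$. By Markov's inequality, there are at most $kN^{-\zeta''}$ false alarms w.h.p. In particular, the cap $2k$ is not exceeded, and the claim holds for $t+1$.

Finally, $\|\hat{\bs{x}}^{t}-\bs{x}\|_{2}^{2}=E_{t}+\sum_{\ell>t}k_{\ell}$. This gives convergence in probability, and boundedness gives convergence in mean.

\section{Proof of Theorem~\ref{theorem_converse}} \label{appen_converse}
\subsection{Overview}
The proof has four steps. The first bounds the error of low-degree estimators in a general planted model by a weighted $\ell_{2}$ norm of factorial cumulants. The second bounds the $\ell_{1}$ norm of these cumulants when the planted columns are a randomly permuted copy of a fixed family. The third gives a pointwise bound. The last step reduces group testing to this model by revealing side information, which includes the defective columns up to a permutation of the tests.

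Several ideas are borrowed. The use of cumulants in low-degree estimation is due to \cite{Schramm22}. The first step constructs a dual certificate in the manner of \cite{Sohn25}. The second adapts the induction used by Barvinok~\cite{Barvinok16} to show that permanents and related partition functions have no zeros. Here it is run in an algebra of power series. Giving the observer an unlabeled copy of the planted structure is the setting of the planted random subgraph problem~\cite{Bogdanov24}. The closure operation in the last step is standard for sparse random graphs~\cite{Shelah88}. Conditioning on the messages while keeping a uniform element of the stabilizer group parallels the conditioning technique~\cite{Bolthausen14} as used in \cite{Takeuchi25}.

\subsection{General Planted Model} \label{appen_model}
Consider finitely many types $\theta$ with disjoint finite sets $\cX_{\theta}$, and let $\cX=\bigcup_{\theta}\cX_{\theta}$. There are $N_{\theta}$ positions of type $\theta$. Let $(X_{h})_{h\in\cH}$ be $K$ arbitrarily dependent random variables. Each has a fixed type $\theta$ and takes values in $\cX_{\theta}$. Let $K_{\theta}$ of them have type $\theta$.

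These variables are placed at positions chosen by an independent, uniformly random, type-preserving injection. Its image is denoted by $\cS$, with indicator vector $\bs{x}$. Every other position receives an independent uniform element of the set of its type. The value at position~$n$ is written as $A_{n}$. Put $N_{\min}=\min_{\theta}(N_{\theta}-K_{\theta})$.

For $\bs{a}=(a_{1},\ldots,a_{d})\in\cX^{d}$ with types $\theta_{1},\ldots,\theta_{d}$, let $Q(\bs{a})=\prod_{i}|\cX_{\theta_{i}}|^{-1}$. Define the factorial moments
\begin{equation} \label{moment}
\alpha(\bs{a})=\sum_{h_{1},\ldots,h_{d}\text{ distinct}}\Pb(X_{h_{1}}=a_{1},\ldots,X_{h_{d}}=a_{d}),
\end{equation}
with $\alpha=1$ for the empty tuple. The factorial cumulants are
\begin{equation} \label{cumulant}
\kappa(\bs{a})=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{\cT\in\Pi}\alpha(\bs{a}_{\cT}),
\end{equation}
where $\Pi$ runs over the partitions of $[d]$. Both functions are symmetric. For any index set $\cV$ and $j\in\cV$, the moment--cumulant relation reads
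\begin{equation} \label{recursion}
\alpha(\bs{a}_{\cV})=\sum_{\cT:\,j\in\cT\subset\cV}\kappa(\bs{a}_{\cT})\alpha(\bs{a}_{\cV\setminus\cT}).
\end{equation}

\begin{lemma} \label{lemma_certificate}
Let $D<N_{\min}$. If every entry of $\bs{f}$ is a sum of functions of at most $D$ of the $A_{n}$, then $\E[\|\bs{f}-\bs{x}\|_{2}^{2}]\geq K-\Gamma$, where
\begin{equation} \label{Gamma}
\Gamma=\sum_{d=1}^{D+1}\frac{1}{(d-1)!(N_{\min}-D)^{d}}\sum_{\bs{a}\in\cX^{d}}\frac{\kappa^{2}(\bs{a})}{Q(\bs{a})}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For a set $\cV$ with $d_{\theta}$ positions of type $\theta$, let $F(\cV)=\prod_{\theta}(N_{\theta})_{d_{\theta}}$ and $F_{0}(\cV)=\prod_{\theta}(N_{\theta}-K_{\theta})_{d_{\theta}}$. For $\cT\subset\cV$ and values $\bs{a}_{\cV}$ of the matching types, the uniform placement implies
\begin{align}
&\Pb(\cS\cap\cV=\cV\setminus\cT,\;A_{\cV}=\bs{a}_{\cV}) \nonumber\\
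&\quad=\frac{F_{0}(\cT)}{F(\cV)}Q(\bs{a}_{\cT})\alpha(\bs{a}_{\cV\setminus\cT}). \label{placement}
\end{align}

Let $\mathsf{E}_{i}$ denote uniform averaging over the value at position~$i$. For $j\in\cT$, define
\begin{equation}
\psi_{j,\cT}=\frac{1(\cS\cap\cT=\emptyset)}{F_{0}(\cT)}\left[\prod_{i\in\cT\setminus\{j\}}(1-\mathsf{E}_{i})\frac{\kappa}{Q}\right](A_{\cT}).
\end{equation}
Let $\psi_{j}$ be the sum of $\psi_{j,\cT}$ over all $\cT\ni j$ with $|\cT|\leq D+1$.

We first prove $\E[x_{j}f_{j}]=\E[\psi_{j}f_{j}]$. Write the identity operator as $\mathsf{E}_{i}+(1-\mathsf{E}_{i})$ for each $i\neq j$. This expresses $f_{j}$ as a sum of functions $\phi(A_{\cV})$ with $j\in\cV$, $|\cV|\leq D+1$, and $\mathsf{E}_{i}\phi=0$ for all $i\in\cV\setminus\{j\}$. It suffices to treat one such $\phi$.

Given $\cS$, the values outside $\cS$ are independent and uniform. Hence only the event $\cV\subset\cS$ contributes to $\E[x_{j}\phi]$, and (\ref{placement}) gives
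\begin{equation} \label{target}
\E[x_{j}\phi]=\frac{1}{F(\cV)}\sum_{\bs{a}_{\cV}}\alpha(\bs{a}_{\cV})\phi(\bs{a}_{\cV}).
\end{equation}
If $\cT\not\subset\cV$, averaging over a position in $\cT\setminus\cV$ shows that $\E[\psi_{j,\cT}\phi]=0$. If $\cT\subset\cV$, only the event $\cS\cap\cV=\cV\setminus\cT$ contributes. The projections $1-\mathsf{E}_{i}$ are self-adjoint under $Q$ and leave $\phi$ unchanged. Thus, (\ref{placement}) gives
\begin{equation}
\E[\psi_{j,\cT}\phi]=\frac{1}{F(\cV)}\sum_{\bs{a}_{\cV}}\kappa(\bs{a}_{\cT})\alpha(\bs{a}_{\cV\setminus\cT})\phi(\bs{a}_{\cV}).
\end{equation}
By (\ref{recursion}), the sum over $\cT$ equals (\ref{target}).

We next bound the norm of $\bs{\psi}=(\psi_{j})_{j}$. For $\cT\neq\cT'$, averaging over a position in their symmetric difference shows that $\E[\psi_{j,\cT}\psi_{j,\cT'}]=0$. Projections do not increase the norm, and $\Pb(\cS\cap\cT=\emptyset)=F_{0}(\cT)/F(\cT)$. Therefore,
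\begin{equation}
\E[\|\bs{\psi}\|_{2}^{2}]\leq\sum_{1\leq|\cT|\leq D+1}\frac{|\cT|}{F(\cT)F_{0}(\cT)}\sum_{\bs{a}_{\cT}}\frac{\kappa^{2}(\bs{a}_{\cT})}{Q(\bs{a}_{\cT})}.
\end{equation}
Replace the sum over sets of size $d$ by $1/d!$ times the sum over ordered tuples. A given sequence of types is realized by $F(\cT)$ tuples of distinct positions, and $F_{0}(\cT)\geq(N_{\min}-D)^{d}$. Hence $\E[\|\bs{\psi}\|_{2}^{2}]\leq\Gamma$. We conclude that
\begin{equation}
\E[\|\bs{f}-\bs{x}\|_{2}^{2}]=K+\E[\|\bs{f}-\bs{\psi}\|_{2}^{2}]-\E[\|\bs{\psi}\|_{2}^{2}]\geq K-\Gamma.
\end{equation}
\end{IEEEproof}

\subsection{Total Variation of the Cumulants}
From now on, $\cH$ is a fixed family of $K$ columns, with repetitions allowed. Each column is a subset of $[M]$ tagged with its layer. Permutations of $[M]$ act on the subset and keep the tag. We call $\cH$ $B$-bounded if every member contains at most $B$ tests and every test lies in at most $B$ members.

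Let $\mathfrak{G}$ be the group of all permutations that preserve each block of some partition of $[M]$. Singleton blocks are allowed. We take $X_{h}=\pi(h)$, with $\pi$ uniform on $\mathfrak{G}$.

\begin{lemma} \label{lemma_variation}
If $\cH$ is $B$-bounded, then for all $d\geq1$,
\begin{equation}
\sum_{\bs{a}\in\cX^{d}}|\kappa(\bs{a})|\leq(d-1)!\,K(100B^{3})^{d}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $\lambda=1/(100B^{3})$ and $\mu=1/(3B^{2})$. Consider power series in commuting variables $\{\xi_{a}\}_{a\in\cX}$. The norm of a series is the sum of the moduli of its coefficients, where a monomial of degree $d$ has weight $\lambda^{d}$. The series of finite norm form a commutative Banach algebra with $\|1\|=1$.

An assignment $\sigma$ is the restriction of an element of $\mathfrak{G}$ to a set of tests. Define
\begin{equation}
G_{\sigma}=\E\left[\left.\prod_{h\in\cH}(1+\xi_{\pi(h)})\,\right|\,\pi\text{ extends }\sigma\right].
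\end{equation}
We claim that $G_{\sigma}$ is invertible and that
\begin{equation} \label{ratio}
\|G_{\sigma'}/G_{\sigma}-1\|\leq\mu
\end{equation}
whenever $\sigma'$ extends $\sigma$ by one test.

We use induction on the number of unassigned tests. If there are none, $G_{\sigma}$ is a product of invertible factors $1+\xi_{a}$. Otherwise, fix an unassigned test $m$. For each admissible image $i$ of $m$, write $G_{i}$ for the series of the assignment $\sigma\cup\{m\mapsto i\}$. Then, $G_{\sigma}$ is the average of the $G_{i}$, and each $G_{i}$ is invertible by the induction hypothesis.

Take two admissible images $i\neq i'$, if they exist. For each unassigned $m'\neq m$ in the block of $m$, define
\begin{align}
\sigma_{1}&=\sigma\cup\{m\mapsto i,\;m'\mapsto i'\},\\
\sigma_{2}&=\sigma\cup\{m\mapsto i',\;m'\mapsto i\}.
\end{align}
Conditioning on the preimage of $i'$ shows that $G_{i}$ is the average of $G_{\sigma_{1}}$ over $m'$. Likewise, $G_{i'}$ is the average of $G_{\sigma_{2}}$.

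Composition with the transposition of $m$ and $m'$ is a bijection $\pi\mapsto\tilde{\pi}$ from the extensions of $\sigma_{1}$ to those of $\sigma_{2}$. It affects only the members of $\cH$ that contain $m$ or $m'$. There are at most $2B$ such members, and their union $\mathcal{W}$ has at most $2B^{2}$ tests. Let $\Phi$ be the product of $(1+\xi_{\tilde{\pi}(h)})/(1+\xi_{\pi(h)})$ over these members. It is determined by the assignment $\sigma_{3}=\sigma_{1}\cup\pi|_{\mathcal{W}}$, so that
\begin{equation} \label{swap}
G_{\sigma_{2}}-G_{\sigma_{1}}=\E\left[(\Phi-1)G_{\sigma_{3}}\,|\,\pi\text{ extends }\sigma_{1}\right].
\end{equation}
Each factor of $\Phi$ is within $2\lambda/(1-\lambda)$ of $1$. Hence
\begin{equation}
\|\Phi-1\|\leq\left(1+\frac{2\lambda}{1-\lambda}\right)^{2B}-1\leq5B\lambda.
\end{equation}
The assignment $\sigma_{3}$ extends $\sigma\cup\{m\mapsto i\}$ by at most $2B^{2}+1$ tests. The induction hypothesis gives $\|G_{\sigma_{3}}/G_{i}\|\leq(1+\mu)^{2B^{2}+1}\leq e$. Dividing (\ref{swap}) by $G_{i}$ and averaging over $m'$, we obtain
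\begin{equation}
\|G_{i'}/G_{i}-1\|\leq5eB\lambda\leq\mu/2.
\end{equation}
This bound is trivial for $i'=i$. Averaging over $i'$ gives $\|G_{\sigma}/G_{i}-1\|\leq\mu/2$. The Neumann series now shows that $G_{\sigma}$ is invertible and that (\ref{ratio}) holds. The claim is proved.

Let $G$ be the series of the empty assignment. By (\ref{moment}), its part of degree $d$ is $(d!)^{-1}\sum_{\bs{a}}\alpha(\bs{a})\xi_{a_{1}}\cdots\xi_{a_{d}}$. By (\ref{cumulant}), the formal series $\log G$ has the same form with $\kappa$ in place of $\alpha$. Applying the derivation $\sum_{a}\xi_{a}\partial/\partial\xi_{a}$ to $\log G$ yields
\begin{align}
&\sum_{d\geq1}\frac{1}{(d-1)!}\sum_{\bs{a}\in\cX^{d}}\kappa(\bs{a})\xi_{a_{1}}\cdots\xi_{a_{d}} \nonumber\\
&\quad=\sum_{h\in\cH}\E\left[\frac{\xi_{\pi(h)}}{1+\xi_{\pi(h)}}\frac{G_{\pi|_{h}}}{G}\right].
\end{align}
By (\ref{ratio}), the right-hand side has norm at most $K\lambda(1+\mu)^{B}/(1-\lambda)\leq K$. Since $\kappa$ is symmetric, tuples giving the same monomial do not cancel. The degree-$d$ part on the left therefore has norm $\lambda^{d}\sum_{\bs{a}}|\kappa(\bs{a})|/(d-1)!$, and the lemma follows.
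\end{IEEEproof}

\subsection{Pointwise Bound on the Cumulants}
Fix a labeling with $M_{c}$ tests of label $c$, and a set $\cP\subset[M]$ of pinned tests. Let $\mathfrak{G}$ consist of the label-preserving permutations that fix every test in $\cP$. A type $\theta=(\ell,\bs{\tau})$ consists of a layer and a count vector. The set $\cX_{\theta}$ contains all subsets of $[M]$ with count vector $\bs{\tau}$, tagged with $\ell$. For a family $\cT$ of columns, define the overlaps
\begin{equation}
\omega_{\cP}(\cT)=\sum_{h\in\cT}|h|-\Big|\Big(\bigcup_{h\in\cT}h\Big)\setminus\cP\Big|,\quad\omega(\cT)=\omega_{\emptyset}(\cT).
\end{equation}

\begin{lemma} \label{lemma_pointwise}
Let $\cH$ be $B$-bounded with $K\leq M$, and let $\eta>0$. Assume the following conditions:
\begin{enumerate}
\item $\omega_{\cP}(\cT)\leq(1+2\eta)|\cT|$ for all $\cT\subset\cH$ with $|\cT|\leq D+1$.
\item $\omega(\cT)\leq|\cT|-1$ for all $\cT\subset\cH$ with $1\leq|\cT|\leq1/\eta$.
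\item $|\cP|+(D+1)B\leq M_{c}/(2B)$ for every label $c$ that occurs in a member of $\cH$.
\end{enumerate}
Then, for all $d\leq D+1$ and $\bs{a}\in\cX^{d}$,
\begin{equation}
|\kappa(\bs{a})|\leq(2dB^{2}M^{1+3\eta})^{d}Q(\bs{a}).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The sum $\sum_{\Pi}(|\Pi|-1)!$ in (\ref{cumulant}) is at most the number of ordered partitions of $[d]$, which is at most $d^{d}$. It is therefore enough to prove
\begin{equation} \label{moment_bound}
\alpha(\bs{a})\leq(2B^{2}M^{1+3\eta})^{d}Q(\bs{a}).
\end{equation}
Let $\mathcal{O}$ be the orbit of $\bs{a}$ under $\mathfrak{G}$. Let $n(\mathcal{O})$ be the number of tuples of distinct members of $\cH$ that lie in $\mathcal{O}$. Then, $\alpha(\bs{a})=n(\mathcal{O})/|\mathcal{O}|$, and we may assume $n(\mathcal{O})>0$.

We first bound $|\mathcal{O}|$ from below. Let $\tau_{i,c}$ be the count of label $c$ in $a_{i}$, and let $b_{c}$ be the number of unpinned tests of label $c$ in $\bigcup_{i}a_{i}$. By the third condition and $\sum_{c}b_{c}\leq dB$, the number of label-preserving injections of these tests into $[M]\setminus\cP$ is at least
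\begin{equation}
\left(1-\frac{1}{2B}\right)^{dB}\prod_{c}M_{c}^{b_{c}}\geq2^{-d}\prod_{c}M_{c}^{b_{c}}.
\end{equation}
Group these tests into cells according to their label and to the set of $a_{i}$ containing them. Two injections give the same tuple exactly when they differ by permutations within cells. Assigning each cell to one $a_{i}$ that contains it shows that there are at most $\prod_{i,c}\tau_{i,c}!$ such permutations. Since $Q(\bs{a})\geq\prod_{i,c}\tau_{i,c}!\,M_{c}^{-\tau_{i,c}}$, we obtain
\begin{equation} \label{orbit}
|\mathcal{O}|Q(\bs{a})\geq2^{-d}\prod_{c}M_{c}^{b_{c}-\sum_{i}\tau_{i,c}}\geq2^{-d}M^{-\omega_{\cP}(\bs{a})}.
\end{equation}

We next bound $n(\mathcal{O})M^{\omega_{\cP}(\bs{a})}$. Join $i$ and $j$ if $a_{i}\cap a_{j}\neq\emptyset$. The overlap $\omega_{\cP}$ is additive over the components of this graph. All tuples in $\mathcal{O}$ have the same graph, the same overlap on each component, and the same intersections with $\cP$. Consider a component with $b$ vertices and overlap $s$. Once a member of $\cH$ is chosen for one vertex, each further vertex along a spanning tree has at most $B^{2}$ choices.

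If the component meets $\cP$, start at a vertex containing a pinned test. This vertex has at most $B$ choices, and $s\leq(1+2\eta)b$. If the component avoids $\cP$, the first vertex has at most $K\leq M$ choices. In that case $s+1\leq(1+3\eta)b$, by the second condition for $b\leq1/\eta$ and by the first condition for $b>1/\eta$.

In both cases, the number of choices times $M^{s}$ is at most $(B^{2}M^{1+3\eta})^{b}$. Multiplying over the components and using (\ref{orbit}) proves (\ref{moment_bound}).
\end{IEEEproof}

The next lemma shows that the defective columns nearly satisfy the first two conditions.

\begin{lemma} \label{lemma_overlap}
Fix $\eta,\zeta>0$. W.h.p., every family $\cT$ of at most $kN^{-\zeta}$ defective columns has $\omega(\cT)\leq(1+\eta)|\cT|$. Moreover, w.h.p.\ at most $\sqrt{k}$ defective columns belong to a family $\cT$ of defective columns with $|\cT|\leq1/\eta$ and $\omega(\cT)\geq|\cT|$.
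\end{lemma}
\begin{IEEEproof}
Fix $b$ defective items, condition on their weights, and expose their tests one at a time. Each of the at most $bB$ exposures repeats an earlier test with conditional probability at most $bB/(M-B)\leq2bB/k$. The overlap is the number of repetitions. For an integer $s\geq b$, the mean number of families of size $b$ with overlap at least $s$ is thus at most
\begin{equation} \label{first_moment}
\binom{k}{b}\binom{bB}{s}\left(\frac{2bB}{k}\right)^{s}\leq(2e^{2}B^{2})^{b}\left(\frac{2eB^{2}b}{k}\right)^{s-b}.
\end{equation}
For $b\leq kN^{-\zeta}$ and $s=\lfloor(1+\eta)b\rfloor+1$, this is at most $(2e^{2}B^{2}N^{-\zeta\eta/2})^{b}$ for large $N$. The sum over $b\geq1$ tends to zero, which proves the first claim. For $s=b\leq1/\eta$, the bound (\ref{first_moment}) is $N^{o(1)}$. Markov's inequality gives the second claim.
\end{IEEEproof}

\subsection{Reduction to the General Planted Model}
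Put $\beta_{1}=(1-\gamma)[1-u_{T+1}I(\nu_{T})]$. Choose $\eta\in(0,(\beta_{1}-\beta)/7)$, and then choose a small $\epsilon$ with $\chi(\epsilon)\leq\eta$. All labels and types below refer to the true labeling $\bs{c}^{T}$.

\subsubsection{Symmetry}
Let $\cF_{0}$ consist of $\bs{y}$, the numbers $k_{\ell}$, and all columns and signal entries in the first $T$ layers. It determines $\bs{c}^{T}$. Let $\cH_{0}$ be the list of defective columns in the other layers, in uniformly random order within each layer. Given $\cF_{0}$, the positions of its members are a uniform layer-preserving injection. The remaining columns in these layers follow their prior distribution. The positions and the remaining columns are independent of $\cH_{0}$.

The conditional distribution of $\cH_{0}$ is proportional to its prior distribution times
\begin{equation}
\prod_{m=1}^{M}W\left(y_{m}\,\middle|\,z_{m}^{T}+|\{h\in\cH_{0}: m\in h\}|\right).
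\end{equation}
Here, $z_{m}^{T}$ may be replaced by $\min\{z_{m}^{T},\bar{z}\}$. This follows from saturation if $J\geq2$ and from $z_{m}^{T}=0$ if $J=1$. Hence the conditional distribution is invariant under label-preserving permutations of the tests.

We may therefore replace every $h\in\cH_{0}$ in the design by $\pi(h)$, where $\pi$ is a uniform label-preserving permutation, drawn independently of everything else given $\cF_{0}$. The joint distribution of $(\bs{x},\bs{A},\bs{y})$ is unchanged.

\subsubsection{Exceptional Columns}
Call a type $(\ell,\bs{\tau})$ with $\ell>T$ ordinary if $\bs{\tau}$ is $(\ell,\nu_{T})$-typical and the weight $|\bs{\tau}|$ has probability at least $N^{-\eta}$ in layer~$\ell$. A column violates the latter condition with probability at most $(B+1)N^{-\eta}$.

Let $\cR_{0}\subset\cH_{0}$ contain the members whose type is not ordinary. Let it also contain every member of a family $\cT\subset\cH_{0}$ with $|\cT|\leq1/\eta$ and $\omega(\cT)\geq|\cT|$. By Lemmas~\ref{lemma_typical} and \ref{lemma_overlap} and Markov's inequality, there is $\zeta_{0}>0$ such that $|\cR_{0}|\leq kN^{-\zeta_{0}}$ w.h.p.

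Start from $\cR=\cR_{0}$. As long as some $\cT\subset\cH_{0}\setminus\cR$ satisfies $|\cT|\leq D+1$ and
\begin{equation} \label{closure}
\omega(\cR\cup\cT)-\omega(\cR)>(1+2\eta)|\cT|,
\end{equation}
add the first such family, in a fixed order, to $\cR$. We claim that w.h.p.
\begin{equation} \label{closure_size}
|\cR|\leq(2+1/\eta)|\cR_{0}|
\end{equation}
holds throughout this process.

Fix $0<\zeta_{1}<\min\{\zeta_{0},\gamma-\beta\}$. If (\ref{closure_size}) holds before a step, then $|\cR|+D+1\leq kN^{-\zeta_{1}}$ for large $N$. Lemma~\ref{lemma_overlap} with $\zeta=\zeta_{1}$ therefore applies after the step. Summing (\ref{closure}) over the steps so far gives
\begin{equation}
(1+2\eta)(|\cR|-|\cR_{0}|)\leq\omega(\cR)\leq(1+\eta)|\cR|,
\end{equation}
which restores (\ref{closure_size}).

For the final $\cR$, put $\cH=\cH_{0}\setminus\cR$ and $\cP=\bigcup_{h\in\cR}h$. The left-hand side of (\ref{closure}) equals $\omega_{\cP}(\cT)$, so the first condition in Lemma~\ref{lemma_pointwise} holds. The second holds because $\cR_{0}\subset\cR$. The members of $\cH$ are typical, so they meet only labels with $q_{\nu_{T}}(c)>0$. These labels have $M_{c}=\Theta(M)$ w.h.p., while $|\cP|+(D+1)B\leq BkN^{-\zeta_{1}}$. This gives the third condition. Finally, Lemma~\ref{lemma_typical} shows that w.h.p.\ $\cH$ is $B$-bounded and
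\begin{equation} \label{hidden_size}
K=|\cH|=\{v_{T}+o(1)\}k\leq M.
\end{equation}

\subsubsection{Non-Defective Columns}
Given $\cF_{0}$, the number of non-defective columns of an ordinary type $(\ell,\bs{\tau})$ is binomial. By Lemmas~\ref{lemma_typical} and \ref{lemma_type} and $u_{\ell}\leq u_{T+1}$, its mean is w.h.p.\ at least
\begin{equation}
\frac{\rho_{\ell}N}{2}N^{-\eta}e^{-\{u_{T+1}I(\nu_{T})+\eta\}L}\geq kN^{\beta_{1}-2\eta-o(1)}.
\end{equation}
There are at most $J(B+1)^{|\cC|}$ types. By the Chernoff bound, w.h.p.\ every ordinary type has at least $kN^{\beta_{1}-3\eta}$ non-defective columns. This is the polynomial margin supplied by the halting of state evolution.

\subsubsection{Conditioning}
Let $\cF$ consist of the following information:
\begin{itemize}
\item $\cF_{0}$ and $\cH_{0}$, which determine $\cR$, $\cH$, and $\cP$;
\item the restriction of $\pi$ to $\cP$ and the positions of the members of $\cR$;
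\item the type of the column at every position in layers $\ell>T$;
\item all columns whose type does not occur in $\cH$.
\end{itemize}
It determines $(\bs{y},\bs{r})$ and the columns at the positions of $\cR$. Call a position hidden if its column is not revealed by this list.

We identify the conditional distribution given $\cF$. Since $\pi$ preserves types, the revealed types carry no information on $\pi$. Thus, $\pi$ is uniform among the label-preserving extensions of $\pi|_{\cP}$. Fix one extension $\pi_{0}$ and write $\pi=\pi'\pi_{0}$. Then, $\pi'$ is uniform on the label-preserving permutations that fix $\pi_{0}(\cP)$ pointwise. Renaming $\pi_{0}(\cH)$ and $\pi_{0}(\cP)$ as $\cH$ and $\cP$ preserves all properties established above.

All type-preserving placements of $\cH$ at the hidden positions are equally likely, because they leave the same multiset of types for the non-defective columns. Given the placement, the hidden non-defective columns are independent. By Assumption~\ref{assumption_A}, each is uniform on the set of its type. The hidden columns therefore follow exactly the model in Appendix~\ref{appen_model}, with $X_{h}=\pi'(h)$ and with the types that occur in $\cH$.

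\subsubsection{Completion of the Proof}
Let $\mathcal{E}$ be the event that $\cH$ is $B$-bounded, that the conditions in Lemma~\ref{lemma_pointwise} and (\ref{hidden_size}) hold, and that $N_{\min}\geq kN^{\beta_{1}-3\eta}$. This event is determined by $\cF$, and $\Pb(\mathcal{E})\to1$.

On $\mathcal{E}$, we have $N_{\min}-D\geq N_{\min}/2$ for large $N$, because $D\leq k$ and $\beta_{1}>3\eta$. Bound one factor $|\kappa|/Q$ in (\ref{Gamma}) by Lemma~\ref{lemma_pointwise}, and sum the other factor $|\kappa|$ by Lemma~\ref{lemma_variation}. This gives $\Gamma\leq K\sum_{d\geq1}\varepsilon_{N}^{d}$, with
\begin{equation}
\varepsilon_{N}=\frac{400(D+1)B^{5}M^{1+3\eta}}{kN^{\beta_{1}-3\eta}}\leq N^{\beta-\beta_{1}+6\eta+o(1)}\to0.
\end{equation}

Let $\bs{f}$ be any estimator in the enlarged class of Theorem~\ref{theorem_converse}. Given $\cF$, each of its entries is a sum of functions of at most $D$ hidden columns. Discard the errors at the other positions and apply Lemma~\ref{lemma_certificate} conditionally on $\cF$. We arrive at
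\begin{equation}
\frac{\E[\|\bs{f}-\bs{x}\|_{2}^{2}]}{k}\geq\Pb(\mathcal{E})\{v_{T}-o(1)\}\left(1-\frac{\varepsilon_{N}}{1-\varepsilon_{N}}\right).
\end{equation}
The right-hand side does not depend on $\bs{f}$ and tends to $v_{T}$. This proves Theorem~\ref{theorem_converse}.

\section{Proofs of Proposition~\ref{proposition_area} and Corollary~\ref{corollary_layered}} \label{appen_area}
\subsection{Proof of Proposition~\ref{proposition_area}}
Let $W_{s}(y|z)=\E[W(y|z+Z_{s}')]$. By saturation, $W_{s}(\cdot|z)$ is constant in $z\geq\bar{z}$. Hence
\begin{equation} \label{conditional_KL}
I(s)=\E\left[\KL\left(W_{s}(\cdot|Z_{s}+1)\,\|\,W_{s}(\cdot|Z_{s})\right)\right].
\end{equation}
For $s<s'<\nu$, $W_{s}(\cdot|z)$ is the average of $W_{s'}(\cdot|z+\tilde{Z})$ over a Poisson variable $\tilde{Z}$ with mean $s'-s$. Joint convexity of the divergence gives $I(s)\leq I(s')$.

Define $\Psi(s)=\E[\sum_{y}W_{s}(y|Z_{s})\log W_{s}(y|Z_{s})]$. This function is continuous on $[0,\nu]$. Its end values are minus the entropy of $Y$ and minus the conditional entropy of $Y$ given $Z$. Thus, $\Psi(\nu)-\Psi(0)=C(\nu)$. For bounded $\phi$, the Poisson distribution satisfies
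\begin{equation}
\frac{d}{ds}\E[\phi(Z_{s})]=\E[\phi(Z_{s}+1)-\phi(Z_{s})].
\end{equation}
The same identity gives $\partial_{s}W_{s}(y|z)=W_{s}(y|z)-W_{s}(y|z+1)$. If $W_{s}(y|z)$ vanishes for one $s<\nu$, then it and $W_{s}(y|z+1)$ vanish for all $s$, and such terms may be omitted. Abbreviating $W_{s}(y|Z_{s})$ and $W_{s}(y|Z_{s}+1)$ as $W^{0}$ and $W^{1}$, we obtain
\begin{equation}
\Psi'(s)=\E\left[\sum_{y}\left(W^{1}\log\frac{W^{1}}{W^{0}}+W^{0}-W^{1}\right)\right]=I(s).
\end{equation}
Integration completes the proof.

\subsection{Proof of Corollary~\ref{corollary_layered}}
By Proposition~\ref{proposition_area}, the left Riemann sums $\Sigma_{J}=(\nu/J)\sum_{t=0}^{J-1}I(t\nu/J)$ converge to $C(\nu)$. Choose $J$ with $\delta\Sigma_{J}>1$, and set
\begin{equation}
u_{t+1}=\frac{\delta\Sigma_{J}}{I(t\nu/J)},\quad\rho_{t+1}=\frac{\nu I(t\nu/J)}{J\Sigma_{J}}
\end{equation}
for $t\in\{0,\ldots,J-1\}$. Give each column in layer~$\ell$ the weight $\lceil u_{\ell}L\rceil$. The $u_{\ell}$ are non-increasing, the $\rho_{\ell}$ sum to $1$, and (\ref{load}) gives $\nu_{t}=t\nu/J$. Hence $u_{t+1}I(\nu_{t})=\delta\Sigma_{J}>1$ for all $t<J$. We have $T=J$, and Theorem~\ref{theorem_SE} applies with $v_{J}=0$.

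\end{document}
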